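\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\G}{\mathbf{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Code}{\mathcal{C}}
\newcommand{\Ball}{\mathcal{B}}
\newcommand{\Pue}{P_{\rm ue}}
\DeclareMathOperator{\rk}{rk}

\title{Existence of proper linear codes for error detection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A binary linear code is proper if its probability of undetected error on the binary
symmetric channel is a non-decreasing function of the crossover probability on $[0,1/2]$.
Proper $[n,k]$ codes are conjectured to exist for all $n$ and $k$.
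In this paper, we prove the conjecture for all sufficiently large $n$ and every $k$.
The main ingredient is a comparison of the joint moments of weight statistics of a random
linear code and of its dual with the moments of an independent model.
As a corollary, we determine the smallest worst-case probability of undetected error
of a long linear code of any dimension.
\end{abstract}

\maketitle

\section{Introduction}

A {\it binary linear $[n,k]$ code} is a $k$-dimensional subspace $\Code$ of $\F^n$.
We write $|x|$ for the Hamming weight of a vector, and $\Code^\perp$ for the {\it dual code}.
Suppose that a codeword is sent over a channel which flips the bits independently with
probability $p\in[0,1/2]$, and that the receiver checks whether the output belongs to $\Code$.
A corrupted word passes the check exactly when the error pattern is a non-zero codeword.
Thus, the {\it probability of undetected error} is
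\[
\Pue(\Code,p):=\sum_{x\in\Code\setminus\{0\}}p^{|x|}(1-p)^{n-|x|}.
\]
At $p=1/2$ it equals $(2^k-1)/2^n$ for every code. The code is called {\it good} if
$\Pue(\Code,p)$ does not exceed this value on $[0,1/2]$, and {\it proper} if
$\Pue(\Code,\cdot)$ is non-decreasing on $[0,1/2]$. Properness says that improving
the channel never makes error detection less reliable.

Leung-Yan-Cheong and Hellman \cite{LH} observed that a linear code need not be good.
Since then, properness has been verified for many special families, such as the Hamming codes
and the double-error-correcting BCH codes \cite{LH,LBF}; we refer to the monograph \cite{Klove}
and the survey \cite{DDN}. It is conjectured that a proper binary linear $[n,k]$ code
exists for all $1\le k\le n$ (see \cite{BBCK}). The strongest general result we know of is due to
Baldi, Bianchi, Chiaraluce and Kl{\o}ve \cite{BBCK}. They constructed proper codes for
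$n\ge 2^{2k-6}-3\cdot2^{k-3}+2$, and for most of the shorter lengths exceeding $2^{k-1}$.
These codes have dimension $O(\log n)$. For general $k$, one can replace each summand of $\Pue$
by its maximum over $p$ and average over the codes. This gives a code with
$\max_p\Pue(\Code,p)=O(\sqrt n\,2^{k-n})$, which misses goodness by a factor of order $\sqrt n$.

We show that the conjecture has at most finitely many exceptions.

\begin{thm}\label{main}
There is a universal constant $n_0$ such that for every $n\ge n_0$ and every $1\le k\le n$
there exists a proper binary linear $[n,k]$ code.
\end{thm}

The constant $n_0$ given by the proof is effective but very large, and the conjecture
remains open for shorter lengths. Since proper codes are good, the theorem solves the
worst-case problem for long codes exactly.

\begin{cor}
For $n\ge n_0$ and $1\le k\le n$, the minimum of $\max_{0\le p\le1/2}\Pue(\Code,p)$ over all
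binary linear $[n,k]$ codes equals $(2^k-1)/2^n$.
\end{cor}

Apart from two elementary constructions for extreme values of $k$, the argument is
probabilistic, and it also bounds the number of proper codes.

\begin{thm}\label{proportion}
For any $\varepsilon>0$ there is $n_1(\varepsilon)$ with the following property.
Assume that $n_1(\varepsilon)\le n\le\min(2^{k+1},4^{n-k})$, and set $\kappa:=\min(k,n-k)$.
Then the proportion of proper codes among all binary linear $[n,k]$ codes is at least
$\exp(-\kappa^{1/2+\varepsilon})$.
\end{thm}

Our starting point is an idea of Hao, Huang, Livshyts and Tikhomirov \cite{HHLT}.
They expanded high moments of the number of light codewords according to the linear relations
among the codewords, and showed that the non-trivial relations contribute very little.
The resulting comparison with an independent model is precise enough to detect events of
probability $\exp(-c\sqrt n)$, and this produces codes beyond the Gilbert--Varshamov bound.
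Centered moments of the weight distribution were studied earlier by Linial and Mosheiff \cite{LM};
for recent progress on the Gilbert--Varshamov bound, see \cite{YZ}.

We treat properness as another rare event. It amounts to about $\sqrt\kappa$ nearly
independent sign conditions, and two new difficulties appear. First, the conditions involve
weights taken by exponentially many codewords, as well as the lightest words of both $\Code$
and $\Code^\perp$. Our independent model therefore has a Gaussian part and two Poisson parts.
(For a random lattice and its dual, a limit theorem with two independent Poisson processes was
proved by Str\"ombergsson and S\"odergren \cite{SS}.) Second, we need moments of order larger
than $\sqrt\kappa$. At that order there are too many systems of linear relations for a uniform
exponential bound on each of them to suffice. Once the moments are under control, we apply
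a polynomial version of Cram\'er's change of measure, under which a typical code is proper.

Here is the plan of the paper. Section~\ref{sec: aux} contains Fourier estimates for functions
of the Hamming weight. In Section~\ref{sec: moments}, we compare the moments for the random code
and for the independent model. In Section~\ref{sec: analysis}, we construct the change of measure
and prove Theorems~\ref{main} and~\ref{proportion}.

\section{Auxiliary results for radial functions}\label{sec: aux}

Until the proofs of Theorems~\ref{main} and~\ref{proportion}, we assume that $\kappa$ is large
and $2\kappa\le n\le4^\kappa$. The letters $c,C$ denote positive constants independent of
$n$ and $\kappa$. A quantity is called {\it negligible} if it is $O(e^{-c\kappa})$.

We work with two copies of $\F^n$, called {\it side $1$} and {\it side $2$}.
Set $k_1:=\kappa$ and $k_2:=n-\kappa$. On side $\sigma$, integrals, norms and convolutions
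refer to the measure which gives mass $2^{-k_\sigma}$ to each point. The Fourier transform
\[
\widehat f(\xi):=\int f(x)(-1)^{x\cdot\xi}\,dx
\]
of a function on one side is regarded as a function on the other side.
It preserves the $L^2$ norm and is its own inverse.
A function is {\it radial} if it depends only on the weight $w=|x|$; we then write it as $f(w)$.

Let $H$ be the binary entropy function. On side $\sigma$, denote
\[
V_w:=2^{-k_\sigma}\binom nw,\qquad U_w:=2^{nH(w/n)-k_\sigma},\qquad
\vartheta(w):=\arcsin\sqrt{w/n}.
\]
The standard bounds for binomial coefficients \cite[Chapter 10]{MS} give
\begin{equation}\label{eq: binom}
U_w\asymp\sqrt{w+1}\,V_w,\qquad \sum_{i\le w}V_i\le U_w\qquad(0\le w\le n/2).
\end{equation}
In particular, the set $\{x:U_{|x|}\le u\}$ has measure at most $2u$.
For $\theta\in[0,\pi/4]$, let
\[
g_\theta(w):=2^{k_\sigma/2}\sin^w\theta\,\cos^{n-w}\theta .
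\]
Then $\widehat g_\theta=g_{\pi/4-\theta}$ and $\int g_\theta g_{\theta'}=\cos^n(\theta-\theta')$.
Further, $g_\theta(w)^2=U_w^{-1}e^{-nD}$, where $D$ is the relative entropy of the
Bernoulli law with parameter $w/n$ with respect to the one with parameter $\sin^2\theta$.
Jensen's inequality gives $D\ge-2\log\cos(\theta-\vartheta(w))\ge(\theta-\vartheta(w))^2$.
Together with the Chernoff bound, this yields
\begin{equation}\label{eq: g upper}
g_\theta(w)\le U_w^{-1/2}e^{-n(\theta-\vartheta(w))^2/2},\qquad
\|g_\theta\one_{\{|\vartheta-\theta|\ge s\}}\|_2^2\le2e^{-ns^2}.
\end{equation}
If $\vartheta(w)\le\theta$, then bounding $D$ by the $\chi^2$-divergence gives
$D\le4(\theta-\vartheta(w))^2$. Hence,
\begin{equation}\label{eq: g lower}
g_\theta(w)\ge e^{-2}U_w^{-1/2}\quad\mbox{whenever }0\le\theta-\vartheta(w)\le n^{-1/2}.
\end{equation}

Define $\alpha_\sigma\in(0,\pi/4)$ by $H(\sin^2\alpha_\sigma)=k_\sigma/n$, and set
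\[
\beta:=\pi/4-\alpha_2,\qquad \Delta:=\pi/4-\alpha_1-\alpha_2,\qquad
\lambda_1:=1,\qquad\lambda_2:=\sqrt{n/\kappa}.
\]
We omit the index $\sigma$ when the side is fixed. Let $\Ball(t)$ be the Hamming ball
$\{x:\vartheta(|x|)\le\alpha+t\Delta\}$, whose radius is $n\sin^2(\alpha+t\Delta)$,
and let $\widetilde\Ball(t)$ be its union with its translate by the all-ones vector.
We abbreviate $\Ball:=\Ball(0.7)$.

\begin{lem}\label{lem: geometry}
We have $\Delta\asymp\beta\asymp\sqrt{\kappa/n}$, $\sin^2\alpha_2\ge0.11$ and
$\sin^2\beta\le0.19$. Moreover, on each side:
\begin{itemize}
\item[(a)] $\log U_w\ge cn(\vartheta(w)-\alpha)^2$ whenever $\alpha\le\vartheta(w)\le\pi/4$;
\item[(b)] the weights in $\Ball$ satisfy $w\le C\kappa\lambda^2$ and
$V_{w+1}\ge e^{c/\lambda}V_w$;
\item[(c)] the radius of $\Ball$ exceeds the radii of $\Ball(0)$ and $\Ball(0.6)$ by amounts
of order $\kappa\lambda$, and $\tan(\alpha+0.6\Delta)\ge e^{c/\lambda}\tan(\alpha+0.5\Delta)$.
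\end{itemize}
\end{lem}
\begin{proof}
Since $H(x)>4x(1-x)$ on $(0,1/2)$, we have $H(\sin^2\theta)+H(\sin^2(\pi/4-\theta))>1$
for $0<\theta<\pi/4$. Hence $\Delta>0$. The angles depend continuously on $\kappa/n\in(0,1/2]$.
As $\kappa/n\to0$, we have $\alpha_1=o(\sqrt{\kappa/n})$ and $\beta\asymp\sqrt{\kappa/n}$.
This proves the first assertion, and the numerical bounds follow from $H(0.11)<1/2$.

The derivative of $H(\sin^2\theta)$ is $2\sin2\theta\,\log_2\cot\theta\ge c\min(\theta,\pi/4-\theta)$,
which gives (a). On side $1$, the radius of $\Ball$ is at most
$n\sin^2\beta\le\min(C\kappa,0.19n)$, and on side $2$ it is at most $n/2-cn\Delta$. This gives (b).
For (c), differentiate $n\sin^2\theta$ and $\log\tan\theta$, and note that on
$[\alpha+0.5\Delta,\alpha+0.7\Delta]$ the value of $\sin2\theta$ is of order $\Delta$
on side $1$ and of order $1$ on side $2$.
\end{proof}

Let $\chi(w,w')$ be the average of $(-1)^{x\cdot\xi}$ over $|x|=w$ and $|\xi|=w'$
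(a normalized Krawtchouk polynomial). For radial $f$ we have
$\widehat f(w')=\int f(x)\chi(|x|,w')\,dx$. The value $|\chi(w,w')|$ is unchanged if either
weight is replaced by its complement to $n$. In the rest of this section, $w$ refers to
side $1$, while $w'$, $U'$, $V'$ refer to side $2$.

\begin{lem}\label{lem: kraw}
For $w,w'\le n/2$ and $\gamma:=\max(0,\pi/4-\vartheta(w)-\vartheta(w'))$, we have
\[
|\chi(w,w')|\le C\sqrt{w+1}\,(U_wU'_{w'})^{-1/2}e^{-n\gamma^2/2}.
\]
\end{lem}
\begin{proof}
The number $\binom nw\chi(w,w')$ is the coefficient of $t^w$ in $(1-t)^{w'}(1+t)^{n-w'}$.
Put $\theta:=\vartheta(w)$. For $|t|=\tan\theta$, there is $\theta'\in[\pi/4-\theta,\pi/2]$ such that
$|1-t|\cos\theta=\sqrt2\sin\theta'$ and $|1+t|\cos\theta=\sqrt2\cos\theta'$.
As in \eqref{eq: g upper},
$\sin^{w'}\theta'\cos^{n-w'}\theta'\le2^{-nH(w'/n)/2}e^{-n\gamma^2/2}$.
By Cauchy's estimate, the coefficient is at most
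$2^{n(H(w/n)+1-H(w'/n))/2}e^{-n\gamma^2/2}$ in absolute value.
It remains to use \eqref{eq: binom}.
\end{proof}

Using Lemma~\ref{lem: geometry}, fix a universal $c_1>0$ such that $n\Delta^2/200\ge c_1\kappa$
and such that $U_{|x|}\ge e^{c_1\kappa}$ outside $\widetilde\Ball(0.1)$ on both sides.
Call a vector $x$ {\it generic} if $U_{|x|}\ge e^{-c_1\kappa/2}$. The non-generic vectors
form a set of negligible measure. For a radial function $\varphi$ supported in $\Ball$,
define $\varphi^\sharp$ on the same side by
\[
\widehat{\varphi^\sharp}:=\widehat\varphi\,\one_{\{U\ge e^{c_1\kappa}\}}.
\]
The first part of the next proposition is a form of the uncertainty principle for Hamming balls
of Polyanskiy and Samorodnitsky \cite{PS}. We include a proof because we need it
uniformly in $\kappa/n$.

\begin{prop}\label{prop: fourier}
Let $\varphi$ be a radial function on either side.
\begin{itemize}
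\item[(a)] If $\varphi$ is supported in $\Ball(t)$, where $t,t'\ge0$ and $t+t'\le0.9$, then
$\|\widehat\varphi\,\one_{\widetilde\Ball(t')}\|_2\le C\kappa e^{-c_1\kappa}\|\varphi\|_2$.
\item[(b)] If $\varphi$ is supported in $\Ball$, then $\|\varphi-\varphi^\sharp\|_2$,
$\|\varphi-\varphi^\sharp\|_\infty$ and $\|\widehat{\varphi^\sharp}\|_\infty$
are at most $e^{-c\kappa}\|\varphi\|_2$.
\item[(c)] If $\xi$ is generic, then
$|\widehat\varphi(\xi)|\le e^{-c\kappa}(\|\varphi\|_1+\|\varphi\|_\infty)$.
\item[(d)] If $\varphi$ is supported in $\Ball$ and $u$ is generic, then
$\int|\varphi(x)\varphi(x+u)|\,dx\le e^{-c\kappa}\|\varphi\|_2^2$.
\end{itemize}
\end{prop}
\begin{proof}
(a) In the orthonormal bases formed by the normalized indicators of spheres, the Fourier
transform (in either direction) has entries $(V_wV'_{w'})^{1/2}\chi(w,w')$.
By Lemma~\ref{lem: kraw}, their squares are at most $C(w+1)^{1/2}(w'+1)^{-1/2}e^{-n\gamma^2}$.
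In the relevant range, $w\le C\kappa$ and $\gamma\ge0.1\Delta$. The sum of $(w'+1)^{-1/2}$
over the weights with $\vartheta(w')$ in an interval of length $n^{-1/2}$ is bounded.
Hence the squares of the entries add up to at most $C\kappa^{3/2}e^{-n\Delta^2/100}$.

(b) The removed part of $\widehat\varphi$ lives on a subset of $\widetilde\Ball(0.1)$ of measure
at most $2e^{c_1\kappa}$. By (a), its $L^2$ and $L^1$ norms are at most
$C\kappa e^{-c_1\kappa/2}\|\varphi\|_2$. This gives the first two bounds.
For the third, note that $H(x)\ge x$ on $[0,1/2]$, so that
\begin{equation}\label{eq: w vs U}
w\le\kappa+\log_2U_w\qquad(w\le n/2).
\end{equation}
If $\varphi$ is on side $2$, we use $|\widehat\varphi(w)|\le V_w^{-1/2}\|\varphi\|_2$ with
\eqref{eq: binom} and \eqref{eq: w vs U}. If $\varphi$ is on side $1$, then Lemma~\ref{lem: kraw}
and the Cauchy--Schwarz inequality give
$|\widehat\varphi(w')|\le C\kappa(U'_{w'})^{-1/2}\|\varphi\|_2$.

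(c) It suffices to check that $\chi(w,w')$ is negligible for generic weights $w,w'\le n/2$.
If one of $U_w,U'_{w'}$ is at least $e^{c_1\kappa}$, then Lemma~\ref{lem: kraw} and
\eqref{eq: w vs U} give the bound $C\sqrt\kappa\,e^{-c_1\kappa/4}$.
Otherwise $\gamma\ge0.8\Delta$, and the lemma gives a stronger bound.

(d) Let $\psi$ be the Fourier transform of $|\varphi|$. The integral equals
$\int\psi(\xi)^2\chi(|u|,|\xi|)\,d\xi$. For generic $\xi$, the kernel is negligible, as we have
just seen. The remaining $\xi$ lie in $\widetilde\Ball(0.1)$, where (a) applies.
\end{proof}

\section{Moments comparison for a code and its dual}\label{sec: moments}

Let $\G$ be a uniform random $\kappa\times n$ matrix over $\F$. We place its kernel on side $1$
and its row space on side $2$. For a function $f$ on side $1$ or on side $2$, respectively, set
\[
S(f):=\sum_{x\in\ker\G\setminus\{0\}}f(x)-\int f,\qquad
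S(f):=\sum_{a\in\F^\kappa\setminus\{0\}}f(a\G)-\int f .
\]
The Poisson summation formula $\sum_{x\in\ker\G}f(x)=\sum_a\widehat f(a\G)$ shows that
$S(f)=S(\widehat f)$. Accordingly, we view $f$ and $\widehat f$ as one object seen from
two sides. The events $\{x\in\ker\G\}$, $x\ne0$, are pairwise independent, whence
\begin{equation}\label{eq: variance}
\E S(f)^2\le\|f\|_2^2 .
\end{equation}

The independent model is described by its cumulant generating function
\[
K(f):=\frac12\int f^2+\int\Psi(f)+\int\Psi(\widehat f),\qquad \Psi(v):=e^v-1-v-\frac{v^2}2 .
\]
We define $\mathcal M(f_1,\dots,f_m)$ as the coefficient of $z_1\cdots z_m$ in
$\exp K(\sum z_if_i)$. Equivalently, it is the sum, over the partitions of $[m]$ without
singletons, of the products of the following block weights: a block $a$ contributes
$\int\prod_{i\in a}f_i$ if $|a|=2$, and $\int\prod_{i\in a}f_i+\int\prod_{i\in a}\widehat f_i$
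if $|a|\ge3$.

A function is {\it admissible of type $\sigma$} if, seen from side $\sigma$, it equals
$\varphi^\sharp$ for a real radial $\varphi$ supported in $\Ball$ with
$\|\varphi\|_2,\|\varphi\|_\infty\le\kappa$. Its $L^2$ and $L^\infty$ norms on both sides
are then at most $M:=2\kappa$. Set $\eta:=\exp(-\kappa^{0.6})$ and, on side $1$,
\[
Z:=\{x:\ \kappa^{0.47}n^{-1/2}\le\vartheta(|x|)\le\beta\}.
\]
This section is devoted to the following comparison.

\begin{prop}\label{prop: moments}
Let $m\le\kappa^{0.505}$, and let $f_1,\dots,f_m$ be admissible functions of either type,
seen from side $1$. Assume that
\begin{itemize}
\item[(i)] $\|\widehat f_i\|_\infty\le\eta$ for all but at most $\kappa^{0.41}$ indices;
\item[(ii)] $\|f_i\|_\infty\le\eta$ and $\|f_i\one_{Z^c}\|_2\le\eta$ for all but at most
$\kappa^{0.49}$ indices.
\end{itemize}
Then $\E\prod_{i=1}^mS(f_i)=\mathcal M(f_1,\dots,f_m)+O(e^{-c\kappa})$.
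\end{prop}

Below, $m\le\kappa^{0.505}$. In particular, a negligible quantity stays negligible after
multiplication by $\kappa^{O(m)}$.

For a subspace $W\subset\F^m$, let $W^n$ be the set of tuples $(x_1,\dots,x_m)\in(\F^n)^m$
such that $(x_1(t),\dots,x_m(t))\in W$ for every coordinate $t$. On side $\sigma$, we give
each tuple the mass $2^{-k_\sigma\dim W}$. Recall that an {\it information set} of $W$ is a set
$B\subset[m]$ such that $W$ projects bijectively onto $\F^B$. Integration over $W^n$ is
then the same as integration over $x_B:=(x_i)_{i\in B}$. Define
\[
I_W:=\int_{W^n}\prod_{i=1}^mf_i(x_i)=\int_{(W^\perp)^n}\prod_{i=1}^m\widehat f_i(\xi_i),
\]
where the second equality is again Poisson summation.

Vectors $x_1,\dots,x_m$ of rank $r$ lie in $\ker\G$ with probability $2^{-\kappa r}$.
This is also the probability that $(x_i)\in W^n$, where $W$ is the orthogonal complement of
$\kappa$ independent uniform vectors in $\F^m$. Consequently,
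\begin{equation}\label{eq: expansion}
\E\prod_{i=1}^m\sum_{x\in\ker\G}f_i(x)=\sum_Wc_WI_W,\qquad 1-2^{m-\kappa}\le c_W\le1,
\end{equation}
where $c_W$ is the probability that $\kappa$ uniform vectors of $W^\perp$ span it.

Call $W$ {\it elementary} if it is a direct sum, over the blocks of a partition of $[m]$,
of repetition codes and even-weight codes (blocks of size one are allowed).
These subspaces produce the independent model. For the others we have the next estimate,
whose proof is given at the end of the section.

\begin{prop}\label{prop: gain}
If $f_1,\dots,f_m$ are admissible and $W$ is not elementary, then $I_W$ is negligible.
\end{prop}

There are about $2^{m^2/4}$ subspaces, so this estimate alone is not enough for our range
of $m$. We will show that almost all subspaces contribute much less.

For $F\subset[m]$, let $W_F$ be the projection of $W$ onto $\F^F$, and $\rk F:=\dim W_F$.
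We use the base packing theorem of Edmonds \cite{Edmonds} in the following form:
$W_F$ has two disjoint information sets if and only if
$|F\setminus F'|\ge2(\rk F-\rk F')$ for all $F'\subset F$.

Let $F$ minimize $2\rk F-|F|$. Then the condition holds, so $W_F$ has disjoint information
sets $B_1,B_1'$. The rank function $\rk^*$ of $W^\perp$ satisfies
\begin{equation}\label{eq: dual rank}
2\rk^*(F^c)-|F^c|=2\rk F-|F|+m-2\dim W\qquad\mbox{for every }F\subset[m].
\end{equation}
Hence $(W^\perp)_{F^c}$ also has disjoint information sets $B_2,B_2'$. Put
\[
P:=B_1\cup B_2,\quad P':=B_1'\cup B_2',\quad
E_1:=F\setminus(B_1\cup B_1'),\quad E_2:=F^c\setminus(B_2\cup B_2').
\]

\begin{lem}\label{lem: two bases}
The set $P\cup E_2$ is an information set of $W$, and for any functions $\Phi,\Phi'$,
\begin{equation}\label{eq: two bases}
\bigg|\int_{W^n}\Phi(x_P)\Phi'(x_{P'})\prod_{i\in E_1\cup E_2}f_i(x_i)\bigg|
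\le\|\Phi\|_2\|\Phi'\|_2\prod_{i\in E_1}\|f_i\|_\infty\prod_{i\in E_2}\|\widehat f_i\|_\infty .
\end{equation}
Further, if the functions $f_i$ are admissible, then
\begin{equation}\label{eq: J}
|I_W|\le M^{|F^c|}J\le M^m,\qquad\mbox{where }J:=\int_{W_F^n}\prod_{i\in F}|f_i(x_i)| .
\end{equation}
\end{lem}
\begin{proof}
The vectors of $W$ vanishing on $F$ form the dual code of $(W^\perp)_{F^c}$. This code has
the information sets $B_2\cup E_2$ and $B_2'\cup E_2$, which proves the first assertion.
It also shows that, for fixed $x_F\in W_F^n$,
\[
x_{B_2'}=R_0\,x_{B_2}+\sum_{i\in E_2}t_i\,x_i+{\rm const},
\]
where $R_0$ is an invertible binary matrix and $t_i\in\F^{B_2'}$. For $i\in E_2$, integration
against $f_i(x_i)$ acts on $\Phi'(x_{B_1'},\cdot)$ as a Fourier multiplier whose values are
values of $\widehat f_i$. Thus, the integral over $x_{F^c}$ is at most
\[
\|\Phi(x_{B_1},\cdot)\|_2\,\|\Phi'(x_{B_1'},\cdot)\|_2
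\prod_{i\in E_1}|f_i(x_i)|\prod_{i\in E_2}\|\widehat f_i\|_\infty
\]
in absolute value. Both \eqref{eq: two bases} and \eqref{eq: J} follow by integrating over
$x_F$ and applying the Cauchy--Schwarz inequality.
\end{proof}

Fix these sets for every $W$, and let $d_1:=|E_1|$, $d_2:=|E_2|$. On $W^n$ we can write
$x_{P'}=Rx_P+Tx_{E_2}$ with binary matrices $R$ and $T$. For $Q\subset P\cup P'$, let $I_{W,Q}$
be obtained from $I_W$ by replacing $f_i$ with $f_i\one_{Z^c}$ for $i\in Q$, and with
$f_i\one_Z$ for the other $i\in P\cup P'$. Then $I_W=\sum_QI_{W,Q}$. Set
\[
q:=6(d_2+\lceil\kappa^{0.1}\rceil),\qquad L:=C_1q\,\kappa^{0.06},
\]
where $C_1$ is a large universal constant. Let $R_Q$ be the matrix $R$ with the rows and
columns indexed by $Q$ deleted. We say that $(W,Q)$ is {\it rich} if $R_Q$ has $q$ rows
such that every non-empty sum of them has weight at least $L$.

\begin{lem}\label{lem: rich}
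If the functions $f_i$ are admissible and $(W,Q)$ is rich, then
$|I_{W,Q}|\le\exp(-\kappa^{1.05})$.
\end{lem}
\begin{proof}
Let $N:=\lceil4n\sin^2\beta\rceil$, so that $N\le n$ and $N\asymp\kappa$. Split $[n]$ into $N$
blocks of size at least $n/(2N)$, and let $\bar x\in\F^N$ list the parities of $x$ on the blocks.
If $x\in Z$, then $\bar x$ lies in the ball of radius $N/4$, which has at most $2^{5N/6}$ elements.

Let $\Gamma\subset P'\setminus Q$ index the $q$ rows. Wherever the integrand of $I_{W,Q}$ is
non-zero, we have $(Rx_P+Tx_{E_2})_j\in Z$ for all $j\in\Gamma$. Hence $(R\bar x_P)_\Gamma$
belongs to a fixed set $\Omega$ of cardinality at most $2^{Nd_2+5Nq/6}$.
We include the indicator of this condition in $\Phi$ and apply \eqref{eq: two bases}. This gives
\[
|I_{W,Q}|\le M^m\,\PP\{(R\bar x_P)_\Gamma\in\Omega\}^{1/2},
\]
where $x_i$, $i\in P$, are independent, have radial laws, and lie in $Z$ for $i\notin Q$.

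Condition on $x_{P\cap Q}$ and on the weights $w_i$ of the other vectors. These weights
satisfy $c\kappa^{0.94}\le w_i\le C\kappa$. At the cost of a factor $(C\kappa)^m$, we may
replace each $x_i$, $i\in P\setminus Q$, by a vector of independent Bernoulli variables with
parameter $w_i/n$. The bits of the vectors $\bar x_i$ are then independent, with biases
$|\E(-1)^{\bar x_i(t)}|\le e^{-w_i/N}\le\exp(-c\kappa^{-0.06})$.
Therefore, in each of the $N$ blocks, every non-empty sum of the $q$ bits of
$(R\bar x_P)_\Gamma$ has bias at most $2^{-q}$, provided that $C_1$ is large.
By Fourier inversion, these $q$ bits take any given value with probability at most $2^{1-q}$.
The blocks are independent, so
\[
\PP\{(R\bar x_P)_\Gamma\in\Omega\}\le(C\kappa)^m\,2^{N(1+d_2-q/6)}\le\exp(-c\kappa^{1.1}).
\qedhere
\]
\end{proof}

Define the {\it complexity} of $W$ by
\[
t(W):=d_1+\kappa^{0.06}d_2+\min\{|Q|:\ (W,Q)\mbox{ is not rich}\}.
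\]

\begin{lem}\label{lem: count}
For $t\ge\kappa^{0.16}$, at most $\exp(Cmt\log\kappa)$ subspaces have complexity at most $t$.
\end{lem}
\begin{proof}
Let $Q$ attain the minimum. There are at most $8^m$ choices for the sets $P,P',E_1,E_2,Q$.
Given these, there are at most $2^{m(d_1+d_2+|Q|)}$ choices for the linear forms expressing
the coordinates in $E_1$, the matrix $T$, and the entries of $R$ outside $R_Q$.

It remains to choose $R_Q$. Take a maximal family of its rows with all non-empty sums of
weight at least $L$. The family has fewer than $q$ members, and every row of $R_Q$ lies
within distance $L$ of its span. This leaves at most $2^{mq}(2^q(m+1)^L)^m$ possibilities,
and $q,L\le Ct$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: moments}]
By Lemma~\ref{lem: count}, at most $\exp(C\kappa^{0.995}\log\kappa)$ subspaces have complexity
at most $4\kappa^{0.49}$. By Proposition~\ref{prop: gain}, the total contribution of the
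non-elementary ones to \eqref{eq: expansion} is negligible.

Suppose that $t(W)>4\kappa^{0.49}$. If $(W,Q)$ is not rich, then \eqref{eq: two bases} and the
assumptions (i), (ii) give $|I_{W,Q}|\le M^m\eta^y$, where
\[
y=(d_1+|Q|-\kappa^{0.49})_++(d_2-\kappa^{0.41})_+
\ge\kappa^{-0.06}\big(t(W)-2\kappa^{0.49}\big)\ge\tfrac12\kappa^{-0.06}\,t(W).
\]
For rich pairs we use Lemma~\ref{lem: rich}. Hence the sum of $|I_W|$ over these subspaces
is at most
\[
2^{m^2+m}e^{-\kappa^{1.05}}+(2M)^m\sum_{t\ge\lfloor4\kappa^{0.49}\rfloor}
\exp\big(Cm(t+1)\log\kappa-\tfrac12\kappa^{0.54}t\big),
\]
which is negligible.

There are at most $(2m)^m$ elementary subspaces. By \eqref{eq: J}, we may replace $c_W$
with $1$ for all of them. The sum of $I_W$ over the elementary $W$ is the sum defining
$\mathcal M$, except that singletons are now allowed, with weights $f_i(0)+\int f_i$.
These weights are the constants subtracted in
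$S(f_i)=\sum_{x\in\ker\G}f_i(x)-f_i(0)-\int f_i$, and they are at most $2M$ in absolute value.
We expand $\prod S(f_i)$ and apply the estimate just proved to every subfamily of the
functions. The partitions with singletons cancel, and the result follows.
\end{proof}

It remains to prove Proposition~\ref{prop: gain}. The two sides play symmetric roles in the
rest of the section. The first lemma uses the familiar computation of the purity of a
reduced state from quantum information theory.

\begin{lem}\label{lem: balanced}
Let $r\le m$, and let $R\in GL_r(\F)$ not be a permutation matrix. Let $f_1,\dots,f_r$ be
admissible, and let $\|f'_j\|_2\le M$ for $j\le r$. Then, on either side, the integral
$\int\prod_if_i(x_i)\prod_jf'_j((Rx)_j)\,dx$ is negligible.
\end{lem}
\begin{proof}
Choose $j$ such that the $j$-th row $a$ of $R$ has weight at least two, and let $b$ be the
$j$-th column of $R^{-1}$. Since $a\cdot b=1$, there are indices $i\ne i'$ with
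$a_i=b_i=a_{i'}=1$. Regard $\Phi(y):=\prod_lf_l((R^{-1}y)_l)$ as the kernel of an operator,
with $y_j$ as one variable and the remaining coordinates as the other.
It suffices to show that the norm of this operator is negligible.

Put $\mathcal A_l(u,v):=\int f_l(x)f_l(x+u)(-1)^{x\cdot v}\,dx$. The fourth power of the
operator norm is at most the squared Hilbert--Schmidt norm of $\Phi\Phi^*$.
By Plancherel's identity in $y_j$, the latter equals
\[
\iint\prod_{l=1}^r\mathcal A_l(b_lu,a_lv)^2\,du\,dv
\le M^{4r}\iint\mathcal A_i(u,v)^2\mathcal A_{i'}(b_{i'}u,v)^2\,du\,dv .
\]
Note that $|\mathcal A_l(u,v)|=|\int\widehat f_l(\xi)\widehat f_l(\xi+v)(-1)^{\xi\cdot u}d\xi|$.
For every $u$, we have $\int\mathcal A_i^2\,dv=\int f_i(x)^2f_i(x+u)^2dx\le M^4$, and likewise
$\int\mathcal A_i^2\,du\le M^4$ for every $v$. Thus the pairs in which $u$ or $v$ is non-generic
contribute a negligible amount.

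If both are generic, then $\mathcal A_{i'}(0,v)$ is negligible by
Proposition~\ref{prop: fourier}(c). So is $\mathcal A_{i'}(u,v)$, by parts (b) and (d) of that
proposition, applied on the side given by the type of $f_{i'}$.
Since $\iint\mathcal A_i^2=\|f_i\|_2^4$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: gain}]
The quantity $I_W$ is multiplicative over direct summands. In view of \eqref{eq: J},
we may assume that $W$ is indecomposable. Then no coordinate vanishes identically on $W$
or on $W^\perp$.

Suppose that the empty set minimizes $2\rk F-|F|$ both for $W$ and for $W^\perp$.
By \eqref{eq: dual rank}, the set $[m]$ is a minimizer for $W$ as well. Hence $[m]$ is a
disjoint union of two information sets, and $W$ is the graph of an invertible matrix.
This is not a permutation matrix because $W$ is not elementary, so Lemma~\ref{lem: balanced} applies.

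Otherwise, exchanging the sides and replacing $W$ by $W^\perp$ if necessary, we may choose a
minimizer $F\ne\emptyset$ which is minimal under inclusion. We consider four cases.
In the first three, we show that the integral $J$ from \eqref{eq: J} is negligible.

{\it Case 1: for some $e\in F$, the type of $f_e$ is the opposite side.}
Then $\|f_e\|_\infty$ is negligible. By minimality,
$|F\setminus F'|\ge2(\rk F-\rk F')+1$ for all proper subsets $F'$ of $F$.
By the theorem of Edmonds, $W_F$ has two disjoint information sets avoiding $e$, and so
$J\le M^m\|f_e\|_\infty$.

From now on, we assume that $f_i=\varphi_i^\sharp$ on the current side for all $i\in F$.
Write $x_{B_1'}=R_1x_{B_1}$ on $W_F^n$.

{\it Case 2: $R_1$ is not a permutation matrix.}
Bound the factors indexed by $E_1$ by $M$. For $i\in B_1$, replace $|f_i|$ by the admissible
function $|\varphi_i|^\sharp$; the $L^2$ error is negligible. Now apply Lemma~\ref{lem: balanced}.

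{\it Case 3: $R_1$ is a permutation matrix, and some $x_e$, $e\in E_1$, is a sum of at least two
of the vectors $x_i$, $i\in B_1$.}
Let $1$ and $2$ be two of these indices. Pairing $B_1$ with $B_1'$, we obtain radial functions
$\rho_i=|f_if_{i'}|$ whose $L^1$ and $L^\infty$ norms are at most $M^2$.
Integrating over $x_1$ and $x_2$ first, we get
$J\le M^m\|\rho_1*\rho_2\|_2=M^m\|\widehat\rho_1\widehat\rho_2\|_2$.
This is negligible by Proposition~\ref{prop: fourier}(c), because the non-generic set has
negligible measure.

{\it Case 4: $W_F$ is a direct sum of repetition codes on blocks $a\subset F$ with $|a|\ge2$.}
This is the only remaining possibility. The vectors of $W^\perp$ supported in $F$ are exactly
those of even weight on each block. Hence there are linear forms $\ell_a$ on
$W':=(W^\perp)_{F^c}$ such that $W^\perp$ consists of the pairs $(y,v)$ with $v\in W'$ and
$\sum_{i\in a}y_i=\ell_a(v)$ for all $a$. With $\rho_a:=\prod_{i\in a}f_i$, we obtain
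\[
I_W=\int_{(W')^n}\prod_{i\notin F}\widehat f_i(v_i)\prod_a\widehat\rho_a(\ell_a(v)).
\]
Fix a block $a$. We have $\ell_a\ne0$, since otherwise the even-weight code on $a$ would be a
direct summand of $W^\perp$. By Proposition~\ref{prop: fourier}(c),
$|\widehat\rho_a|\le2M^{|a|}(e^{-c\kappa}+\one_{\mathcal N})$, where $\mathcal N$ is the
non-generic set. The first term contributes a negligible amount, by the Cauchy--Schwarz
inequality with $B_2$ and $B_2'$. For the second term, exchange a suitable coordinate in $B_2$
for $\ell_a$ to get a new coordinate system on $W'$. The same inequality then bounds its
contribution by $2M^m\|\one_{\mathcal N}\|_2$, which is negligible.
\end{proof}

\section{Analysis of the probability of undetected error}\label{sec: analysis}

We begin with the statement about $\G$ from which the results of the introduction will be derived.

\begin{thm}\label{technical}
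Let $0<\varepsilon\le0.001$, let $\kappa$ be sufficiently large in terms of $\varepsilon$,
and let $2\kappa\le n\le4^\kappa$. With probability at least $\exp(-\kappa^{1/2+\varepsilon})$,
the matrix $\G$ has rank $\kappa$, and on each side, for all $0<z\le\tan(\alpha+\Delta/2)$ and
$p:=z/(1+z)$, we have
\begin{align}
S\big((np-w)z^w\big)&\le0,\label{eq: first}\\
S\big(wz^w\big)&\le0.\label{eq: second}
\end{align}
On side $1$, inequality \eqref{eq: second} is asserted only when $n\le2^{\kappa+1}$.
\end{thm}

Set $A:=\kappa^{\varepsilon/30}$. On each side, let $w_0$ be the least integer
$w\ge n\sin^2\alpha$ with $\lambda V_w\ge A^4$. By \eqref{eq: binom} and
Lemma~\ref{lem: geometry}(b), we have $\lambda V_w\ge c\kappa^{-1/2}$ at
$w=\lceil n\sin^2\alpha\rceil$, and $w_0$ exceeds this weight by $O(\lambda\log\kappa)$.
The same estimates give
\begin{equation}\label{eq: w0}
\alpha\le\vartheta(w_0)\le\alpha+\frac{C\log\kappa}{\sqrt n},\qquad
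\sum_{w<w_0}V_w\le CA^4,\qquad\lambda\le C\sqrt{w_0}.
\end{equation}
Let $\theta_j:=\alpha+jn^{-1/2}$ for the integers $0\le j\le0.6\Delta\sqrt n$.
On side $\sigma$, define
\[
\phi_\sigma:=5\log A\cdot\one_{\{w<w_0\}}
+A\,\one_{\{w\ge w_0\}}\bigg(\frac{\one_{\Ball(0.2)}}{\sqrt{V_w(w-w_0+\lambda)}}
+\one_{\Ball}\sum_jg_{\theta_j}\bigg).
\]
We call the first summand in the parentheses (restricted to $w\ge w_0$) the {\it edge term}.
By Lemma~\ref{lem: geometry}(c), its squared $L^2$ norm is $O(\log\kappa)$.
By \eqref{eq: g upper}, $\sum_jg_{\theta_j}(w)\le CU_w^{-1/2}$.
Thus $0\le\phi_\sigma\le C/A$ for $w\ge w_0$.

Let $h:=\phi_1^\sharp+\phi_2^\sharp$, where both summands are seen from the same side.
We will reweight $\PP$ by a polynomial approximation of $e^{-S(h)}$. The first term of
$\phi_\sigma$ removes the words of weight below $w_0$, and the other terms slightly reduce
the number of heavier words. To describe this reduction, let $\psi_\sigma$ be the function
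$A\sum g_{\pi/4-\theta_j}$ on side $\sigma$, where the sum is over the angles $\theta_j$ of
the other side with $j\ge0.1\Delta\sqrt n$, and set
\[
\omega:=(1-e^{-\phi_\sigma}+\psi_\sigma)\one_{\Ball}\ge0 .
\]
Finally, split $h=h_1+h_2+h_3$ as follows. The function $h_3$ collects the terms coming from
$g_{\theta_j}$ with $j\ge\kappa^{0.475}$ on side $1$ and with $j\ge\kappa^{0.31}$ on side $2$.
For $\sigma=1,2$, the function $h_\sigma$ is the rest of $\phi_\sigma^\sharp$.

\begin{lem}\label{lem: h}
\begin{itemize}
\item[(a)] $\|h_1\|_2\le CA\kappa^{0.2375}$, $\|h_2\|_2\le CA\kappa^{0.155}$ and
$\|h_3\|_2\le CA\kappa^{0.25}$. On each side, $\sum_j\|h_j\|_\infty\le5\log A+1$.
\item[(b)] The functions $h_1,h_2$ are admissible, and $h_1$ satisfies the bound in
Proposition~\ref{prop: moments}(i). The function $h_3$ is a sum of two admissible functions
satisfying the bounds in both (i) and (ii).
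\item[(c)] On side $\sigma$, we have $h=\phi_\sigma+v$, where $\|v\|_\infty$ and
$\|(v-\psi_\sigma)\one_{\Ball}\|_2$ are negligible.
\end{itemize}
\end{lem}
\begin{proof}
Since $\int g_{\theta_i}g_{\theta_j}\le e^{-(i-j)^2/2}$, a sum of $r$ of these functions has
$L^2$ norm $O(\sqrt r)$. Together with Proposition~\ref{prop: fourier}(b), this proves (a)
and the assertions about $h_1$ and $h_2$.

Consider a term $g_{\theta_j}\one_{\{w\ge w_0\}}\one_{\Ball}$ contributing to $h_3$.
For each weight in its support, either $\vartheta(w)-\alpha$ or $|\vartheta(w)-\theta_j|$
is at least $\frac12\kappa^{0.31}n^{-1/2}$. By \eqref{eq: g upper} and
Lemma~\ref{lem: geometry}(a), the term is bounded by $\exp(-c\kappa^{0.62})$.
By \eqref{eq: g upper} and \eqref{eq: w0}, its $L^2$ distance from $g_{\theta_j}$ obeys the
same bound. Seen from side $1$, the function $g_{\theta_j}$ is some $g_\theta$ with
\[
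\kappa^{0.475}n^{-1/2}\le\theta\le\beta-\kappa^{0.31}n^{-1/2},
\]
so that $\|g_\theta\one_{Z^c}\|_2\le\exp(-c\kappa^{0.62})$. Summing over $j$ and using
Proposition~\ref{prop: fourier}(b), we get (b).

The bound on $\|v\|_\infty$ is also given by Proposition~\ref{prop: fourier}(b).
Up to a negligible $L^2$ error, the function $\phi_{3-\sigma}$ is the sum of
$\widehat\psi_\sigma$ and a function supported in $\Ball(0.2)$.
Proposition~\ref{prop: fourier}(a) completes the proof of (c).
\end{proof}

Let $m_1,m_2,m_3$ be even integers closest to $\kappa^{0.489}$, $\kappa^{0.409}$ and
$\kappa^{0.502}$, respectively. Taylor polynomials of the exponential of even degree are
positive on the real line. We can therefore define a probability measure $\QQ$ by
\[
\frac{d\QQ}{d\PP}:=\frac{\Xi}{\E\,\Xi},\qquad
\Xi:=\prod_{j=1}^3\ \sum_{a=0}^{m_j}\frac{(-S(h_j))^a}{a!}.
\]
A real radial function $\varphi$ on either side is called a {\it test function} if
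$\|\varphi\|_2$ and $\|\varphi\one_{\Ball}\|_\infty$ are $O(1)$, and
$\|\varphi\one_{\Ball^c}\|_2$ is negligible. With $f:=(\varphi\one_{\Ball})^\sharp$, write
\begin{equation}\label{eq: Y}
S(\varphi)=-\int\varphi\,\omega+Y_1(\varphi)+Y_2(\varphi),\qquad
Y_1(\varphi):=S(f)+\int\varphi\,\omega,\quad Y_2(\varphi):=S(\varphi-f).
\end{equation}
Both $Y_1$ and $Y_2$ are linear in $\varphi$.

\begin{lem}\label{lem: tilt}
We have $\E(d\QQ/d\PP)^2\le\exp(CA^{22}\sqrt\kappa)$. Further, for any fixed even $l\ge2$ and any
test function $\varphi$,
\[
|\E_\QQ Y_1(\varphi)|\le\kappa^{-1},\qquad\E_\QQ Y_1(\varphi)^l\le C_l,\qquad
\E_\QQ|Y_2(\varphi)|\le e^{-c\kappa}.
\]
\end{lem}
\begin{proof}
Consider the entire function $\mathcal G(z,\zeta):=\exp K(\zeta f-\sum_jz_jh_j)$ of
$z\in\mathbb C^3$ and $\zeta\in\mathbb C$. By Lemma~\ref{lem: h}(b) and multilinearity,
Proposition~\ref{prop: moments} applies to $\E\,S(f)^i\prod_j(-S(h_j))^{a_j}$ for all $i\le l$
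and $a_j\le2m_j$. These moments thus agree with the corresponding derivatives of $\mathcal G$
at the origin, up to negligible errors.

For $|z_j|\le4$ and $|\zeta|\le1$, the argument of $K$ is bounded by $20\log A+C$ on both sides.
Since $|\Psi'(v)|\le|v|e^{|v|}$, Lemma~\ref{lem: h}(a) and the Cauchy--Schwarz inequality give
$|K(-h)|\le CA^{22}\sqrt\kappa$ and
\begin{equation}\label{eq: lipschitz}
\Big|K\Big(\zeta f-\sum_jz_jh_j\Big)-K(-h)\Big|\le\kappa^{0.26}+\sum_{j:\,z_j\ne1}\Lambda_j,
\qquad\Lambda_j:=CA^{21}\kappa^{1/4}\|h_j\|_2=o(m_j).
\end{equation}
For an entire function $F$ of one variable, the sum of the Taylor coefficients up to degree
$m_j$ equals $F(1)$ minus a tail, which is at most $2^{-m_j}\max_{|z|=2}|F(z)|$ in absolute value.
Apply this decomposition in each variable $z_j$. By \eqref{eq: lipschitz}, the term in which
the tail is taken for a non-empty set $\Gamma$ of variables is at most
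$e^{K(-h)+\kappa^{0.26}}\prod_{j\in\Gamma}2^{-m_j}e^{\Lambda_j}$.
Using Cauchy's estimate in $\zeta$, we obtain for $i\le l$
\begin{equation}\label{eq: tilted}
\E\,\Xi\,S(f)^i=e^{K(-h)}\Big(\partial_\zeta^i\big|_{\zeta=0}\,e^{K(\zeta f-h)-K(-h)}
+O\big(e^{-\kappa^{0.4}}\big)\Big).
\end{equation}

In particular, $\E\,\Xi\ge\exp(-CA^{22}\sqrt\kappa)$. The coefficient of $y^a$ in the square of a
Taylor polynomial of $e^y$ lies between $0$ and $2^a/a!$. Cauchy's estimate therefore gives
\[
\E\,\Xi^2\le8\max_{|z_j|=4}|\mathcal G(z,0)|+1\le\exp(CA^{22}\sqrt\kappa).
\]
This proves the first assertion. The bound for $Y_2$ follows from it by \eqref{eq: variance}
and the Cauchy--Schwarz inequality.

By Lemma~\ref{lem: h}(c), $h\ge-1$ on both sides. Hence the second derivative of
$\zeta\mapsto K(\zeta f-h)$ is $O(\|f\|_2^2)=O(1)$ for $|\zeta|\le1$.
Its first derivative at zero, computed on the side of $\varphi$, is
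\[
\mu:=\int f(e^{-h}-1)+\int\widehat f\,\Psi'(-\widehat h).
\]
The second integral is $O(\|\widehat f\|_\infty\|h\|_2^2)$, which is negligible. In the first,
we substitute
\[
e^{-h}-1=e^{-\phi_\sigma}-1-v+O\big(|v|(\phi_\sigma+|v|)\big).
\]
Lemma~\ref{lem: h}(c) shows that $\mu+\int\varphi\,\omega$ is negligible; also $|\mu|\le\kappa$.
Now \eqref{eq: tilted} and the binomial formula give
\[
\E_\QQ(S(f)-\mu)^i=\partial_\zeta^i\big|_{\zeta=0}\,e^{K(\zeta f-h)-K(-h)-\zeta\mu}
+O(\kappa^{-2}).
\]
The exponent is $O(|\zeta|^2)$ in the unit disc, and the bounds for $Y_1$ follow.
\end{proof}

Next, we normalize the functions appearing in Theorem~\ref{technical}. Fix a side, and put
\[
z_-:=\frac{\max(w_0-1,1)}{n-w_0},\qquad z_+:=\tan(\alpha+\Delta/2).
\]
Then $z_-\le\tan^2\vartheta(w_0)<z_+<1$. On side $1$ we have $\log(1/z_-)\le\log n\le C\kappa$,
and on side $2$ we have $\log(1/z_-)\le C/\lambda$. Hence $[\log z_-,\log z_+]$ is a union of
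$O(\kappa^2)$ closed intervals of length at most $1/(\kappa\lambda)$.

Fix one such interval $I$, with left endpoint $s_0=\log\tan\theta_*$. The sequence
$\nu_w:=V_we^{2s_0w}$ is proportional to the binomial distribution with parameters $n$ and
$\sin^2\theta_*$. Let $w_*$ maximize $\nu_w$ over $w\ge w_0$, and let $b$ be the least positive
integer with $\nu_{w_*+b}\le\nu_{w_*}/2$. For $s\in I$, define
\[
\tau_{s,j}(w):=\Big(\frac{w-w_*}b\Big)^j\,\frac{e^{s(w-w_*)}}{\sqrt{bV_{w_*}}}\,
\one_{\{w\ge w_0\}},\qquad j=0,1,2.
\]

\begin{lem}\label{lem: test}
We have $c\lambda\le b\le C\sqrt{w_*}\le C\lambda\sqrt\kappa$.
Uniformly in $I$ and $s\in I$, the functions $\tau_{s,j}$ are test functions, and
\begin{equation}\label{eq: drift}
\int_{w\ge w_*}\tau_{s,0}\,\omega\ge cA,\qquad\int|\tau_{s,1}|\,\omega\le CA\log\kappa .
\end{equation}
\end{lem}
\begin{proof}
The ratio $\nu_{w+1}/\nu_w=e^{2s_0}(n-w)/(w+1)$ is decreasing, and it is at most
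$(w_*+1)/(w+1)$ for $w\ge w_*$. This gives $b\le C\sqrt{w_*}$. If $w_*>w_0$, then $w_*$ is a mode
of the binomial distribution, so that
\begin{equation}\label{eq: mode}
|w_*-n\sin^2\theta_*|\le1\quad\mbox{and}\quad b\asymp\sqrt{w_*}.
\end{equation}
In either case, the weights up to $w_*+b$ lie in $\Ball(0.55)$. The bound $b\ge c\lambda$ is trivial
on side $1$. On side $2$ it holds because the ratio is at least $z_-^2\ge e^{-C/\lambda}$ in $\Ball$.

By log-concavity, $\nu_w\le C\nu_{w_*}e^{-c|w-w_*|/b}$ for $w\ge w_*$. For $w_0\le w<w_*$,
the same bound is the usual decay of a binomial distribution away from its mode.
Since $0\le s-s_0\le1/(\kappa\lambda)=o(1/b)$, we get
\begin{equation}\label{eq: shape}
V_w\tau_{s,j}(w)^2\le\frac Cb\,e^{-c|w-w_*|/b}\ \mbox{ for all }w,\qquad
V_w\tau_{s,0}(w)^2\ge\frac1{2b}\ \mbox{ for }w_*\le w<w_*+b.
\end{equation}
This bounds the $L^2$ norms. It also bounds the suprema over $\Ball$, since $bV_w\ge cA^4$
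for the weights $w\ge w_0$ in $\Ball$. Outside $\Ball(0.6)$, the ratio of consecutive values of
$V_w\tau_{s,0}(w)^2$ is at most $z_+^2/\tan^2\vartheta(w)\le e^{-c/\lambda}$.
By Lemma~\ref{lem: geometry}(c), the norms $\|\tau_{s,j}\one_{\Ball^c}\|_2$ are therefore negligible.

For $w_*\le w<w_*+b$, we claim that
\[
\omega(w)\ge\phi_\sigma(w)/2\ge cA(bV_w)^{-1/2}.
\]
If $w_*=w_0$, this comes from the edge term, because $\lambda\le Cb$. If $w_*>w_0$, it comes
from one of the functions $g_{\theta_j}$, by \eqref{eq: g lower}, \eqref{eq: binom} and
\eqref{eq: mode}. With \eqref{eq: shape}, the claim gives the first inequality in \eqref{eq: drift}.

For $w\ge w_0$, the function $\omega$ is at most $A$ times the edge term plus $CAU_w^{-1/2}$.
By the Cauchy--Schwarz inequality, the first summand contributes $O(A\sqrt{\log\kappa})$ to
$\int|\tau_{s,1}|\omega$. The second contributes at most
\[
CAb^{-1/2}\sum_{w\ge1}w^{-1/4}e^{-c|w-w_*|/b}\le CA\,b^{1/2}w_*^{-1/4}\le CA.\qedhere
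\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{technical}]
We show that the required event has $\QQ$-probability $1-o(1)$. By Lemma~\ref{lem: tilt} and the
Cauchy--Schwarz inequality, its $\PP$-probability is then at least
$\exp(-CA^{22}\sqrt\kappa)\ge\exp(-\kappa^{1/2+\varepsilon})$.

Fix a side. The number of terms of weight less than $w_0$ in the sum defining $S$ is
$S(\one_{\{w<w_0\}})+\int\one_{\{w<w_0\}}$. Apply Lemma~\ref{lem: tilt} to the test function
$A^{-2}\one_{\{w<w_0\}}$. Since $1-\omega\le A^{-5}$ on its support, the $\QQ$-expectation of this
number is
\[
\int_{w<w_0}(1-\omega)+o(1)\le C/A+o(1).
\]
Thus, with $\QQ$-probability $1-o(1)$, there are no such terms. On side $2$, this implies that
$\G$ has rank $\kappa$.

Since $\partial_s\tau_{s,j}=b\,\tau_{s,j+1}$, we have, for $i=1,2$ and $j=0,1$,
\[
\sup_{s\in I}|Y_i(\tau_{s,j})|\le|Y_i(\tau_{s_0,j})|+b\int_I|Y_i(\tau_{s,j+1})|\,ds,
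\]
and $b|I|\le1$. Choose an even $l=l(\varepsilon)$ with $A^{l/2}\ge\kappa^3$.
We apply Lemma~\ref{lem: tilt}, the Minkowski and Markov inequalities, and the union bound over
the $O(\kappa^2)$ intervals. With $\QQ$-probability $1-o(1)$, we obtain
\begin{equation}\label{eq: uniform}
\Big|S(\tau_{s,j})+\int\tau_{s,j}\,\omega\Big|\le\sqrt A\qquad
\mbox{for all }I,\ s\in I,\ j=0,1.
\end{equation}
Assume that both events hold. Then $S(\varphi)=-\int\varphi$ for every $\varphi$ supported
in $\{w<w_0\}$.

We first verify \eqref{eq: second}. For $z=e^s$ with $s\in I$, the weights below $w_0$ make a
non-positive contribution. The other weights contribute a positive multiple of
\[
S(w\,\tau_{s,0})=w_*S(\tau_{s,0})+b\,S(\tau_{s,1})
\le-\int w\,\tau_{s,0}\,\omega+(w_*+b)\sqrt A\le-cAw_*+Cw_*\sqrt A<0 .
\]
It remains to treat $z<z_-$. We have $w_0\ge2$; on side $1$ this follows from
$V_1=2^{-\kappa}n\le2$. Inequality \eqref{eq: second} says that the sum of
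$|x|z^{|x|-1}(1+z)^{1-n}$ over the non-zero codewords is at most $2^{-k_\sigma}n$.
As $|x|\ge w_0$, each summand is non-decreasing on $(0,z_-]$.
So the inequality at $z_-$ implies it for all smaller $z$.

We turn to \eqref{eq: first}. Since $\int(np-w)z^w=0$, it holds whenever $np\le w_0$.
Assume that $np>w_0$. Then $z=e^s$ with $s$ in one of the intervals $I$.
Multiply the left hand side by $z^{-w_*}(bV_{w_*})^{-1/2}$, and use the telescoping identity
\[
\sum_{w<w_0}(np-w)V_wz^w=(1-p)\,w_0V_{w_0}z^{w_0}.
\]
We are left with the quantity
\[
-X+(np-w_*)S(\tau_{s,0})-b\,S(\tau_{s,1}),\qquad
X:=\frac{(1-p)\,w_0V_{w_0}z^{w_0-w_*}}{\sqrt{bV_{w_*}}}>0 .
\]
By \eqref{eq: drift} and \eqref{eq: uniform}, we have $S(\tau_{s,0})\le-cA$ and
$|S(\tau_{s,1})|\le CA\log\kappa$.

If $w_*=w_0$, then $np-w_*>0$. As $\lambda,b\le C\sqrt{w_0}$, we have
\[
X\ge\frac{A^2w_0}{2\sqrt{\lambda b}}\ge cA^2b,
\]
so the quantity is negative. If $w_*>w_0$, then \eqref{eq: mode} gives
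$n\sin^2\theta_*\ge w_*/2$. Since $z\ge\tan\theta_*$,
\[
np-n\sin^2\theta_*\ge n\sin\theta_*\cos\theta_*\tan(\pi/4-\theta_*)
\ge c\sqrt{w_*n}\,\Delta\ge cb\sqrt\kappa .
\]
Hence $np-w_*\ge cb\sqrt\kappa$, and the quantity is again negative.
\end{proof}

To pass to $\Pue$, let $\Code$ be an $[n,k]$ code and $0<p<1/2$, and set $z:=p/(1-p)$.
Differentiating the definition, we see that $\frac{d}{dp}\Pue(\Code,p)\ge0$ if and only if
\begin{equation}\label{eq: primal}
\sum_{x\in\Code\setminus\{0\}}(np-|x|)z^{|x|}\le0 .
\end{equation}
With $\tilde z:=1-2p$, the MacWilliams identity \cite[Chapter 5]{MS} reads
$\Pue(\Code,p)=2^{k-n}\sum_{y\in\Code^\perp}\tilde z^{|y|}-(1-p)^n$.
Hence \eqref{eq: primal} is also equivalent to
\begin{equation}\label{eq: dual}
\sum_{y\in\Code^\perp}|y|\,\tilde z^{|y|}\le2^{-k}n\tilde z(1+\tilde z)^{n-1}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{proportion}]
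We may assume that $\varepsilon\le0.001$. The hypotheses imply $2\kappa\le n\le4^\kappa$,
so $\kappa$ is large. Let $\Code$ be the row space of $\G$ if $k\le n-k$, and its kernel otherwise.
Given that $\G$ has full rank, $\Code$ is a uniform random $[n,k]$ code.
It therefore suffices to show that $\Code$ is proper on the event of Theorem~\ref{technical}.

Condition \eqref{eq: primal} is \eqref{eq: first} on the side of $\Code$, and
\eqref{eq: dual} is \eqref{eq: second} at $\tilde z$ on the side of $\Code^\perp$.
If the latter is side $1$, then $\kappa=k$ and $n\le2^{\kappa+1}$, as required.
Write $z=\tan\theta$; then $\tilde z=\tan(\pi/4-\theta)$. Since
\[
(\alpha_1+\Delta/2)+(\alpha_2+\Delta/2)=\pi/4,
\]
at least one of $z$ and $\tilde z$ is in the range covered by Theorem~\ref{technical} on its side.
Thus the derivative of $\Pue(\Code,\cdot)$ is non-negative on $(0,1/2)$.
\end{proof}

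The remaining dimensions are handled by repeating the simplex code, a standard device in this
subject (compare \cite{Klove,BBCK}).

\begin{proof}[Proof of Theorem~\ref{main}]
The code $\F^n$ is proper, so let $k<n$. If $r\ge1$ and $n>4^r$, put
$t:=\lfloor n/(2^r-1)\rfloor\ge2^r$. Take an $r\times n$ matrix containing each non-zero column
at least $t$ times. It generates an $[n,r]$ code $\mathcal S_r$, all of whose non-zero weights
are at least $t2^{r-1}\ge(n+1)/2$.

If $n>4^k$, then $\mathcal S_k$ satisfies \eqref{eq: primal}.
If $n>4^{n-k}$, take $\Code^\perp=\mathcal S_{n-k}$. Then
\[
\sum_{y\in\Code^\perp}|y|\,\tilde z^{|y|}\le n2^{n-k-1}\tilde z^{(n+1)/2}
\le n2^{n-k-1}\tilde z\Big(\frac{1+\tilde z}2\Big)^{n-1},
\]
which is \eqref{eq: dual}.

If $2^{k+1}<n\le4^k$, choose $n'\equiv n\pmod{2^k-1}$ with $2^k<n'\le2^{k+1}$.
Since $n'>\sqrt n$, Theorem~\ref{proportion} provides a proper $[n',k]$ code when $n$ is large.
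Appending all $2^k-1$ non-zero columns to a generator matrix multiplies $\Pue$ by
$p^{2^{k-1}}(1-p)^{2^{k-1}-1}$, which is increasing on $[0,1/2]$.
Repeating this step, we get a proper $[n,k]$ code.

In all other cases, $n\le\min(2^{k+1},4^{n-k})$, and Theorem~\ref{proportion} applies directly.
\end{proof}

\end{document}
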